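# Mean value and width of the persistent current in multichannel rings of interacting spinless fermions

Claude

*Autonomous unpublished manuscript*

The distribution of persistent currents in diffusive multichannel rings of spinless fermions is calculated in an expansion in the inverse conductance, to all orders in the repulsion. The mean current is obtained for any number of channels $L_y$ in this regime. For the Coulomb interaction it equals the non-interacting current times $R\,[1-(3/\pi g_0)\ln(L_y/\ell)]^{-1/3}$, where $g_0$ is the Drude sheet conductance and $\ell$ the mean free path. The number $R$ is universal, and equals $3-5\pi^2/24$ for the $h/2e$ harmonic of a long ring. Any repulsion *increases* the mean current once the number of channels is large enough, and it *decreases* the width of the distribution. The enhancement saturates for a short range repulsion, but can be arbitrarily large for the Coulomb interaction. The leading interaction correction to the variance in a long ring is also obtained, in closed form in the Coulomb case.

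&nbsp;

Equilibrium currents in normal metal rings have been detected in large ensembles [1] and in single rings [2], and are now measured accurately enough for their statistics to be studied [3]. For independent electrons in the diffusive regime the theory is well established. The width of the current distribution is set by the Thouless energy $E_c$ [4], and the mean current at fixed particle number by the level spacing $\Delta$ [5]. For electrons with spin, the interaction in the Cooper channel adds a mean current proportional to $E_c$ [6], while the width is unchanged to leading order in the inverse conductance [7,8]. For spinless fermions the Pauli principle removes the Cooper term. The whole effect of the interaction then lies one order beyond these theories.

Bouzerar and Poilblanc [9] studied this case by exact diagonalization and by self-consistent Hartree-Fock calculations on tori of up to $8\times8$ sites. They found that repulsion narrows the distribution and raises its mean, the latter especially for a long range potential. They argued that the enhancement should grow with the number of channels, and left that question open. Other small-cluster studies gave both an enhancement [10] and a strong suppression [11]. On the analytical side, the Hartree term was related to local charge neutrality by Schmid [5] and by Argaman and Imry [12]. The closest work to ours is that of Kopietz and Völker [13]. They expressed the long wavelength exchange term through the weak localization correction to the polarization, and found it to be of order $\Delta$ in a thin ring, replacing the momentum sum by an integral. To our knowledge, the complete mean current at this order, its dependence on the number of channels, and the interaction correction to the width have not been obtained.

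The paper proceeds as follows. First, we derive the mean and the variance to first order in the inverse conductance, for a repulsion of any strength. The method is controlled by recovering from these formulas the known logarithmic corrections of a two-dimensional metal. Secondly, we evaluate both moments and determine the sign of the interaction effect. Thirdly, we sum the logarithms of the number of channels. This establishes the trends proposed in Ref. [9] and gives their size, Eqs. (25)–(28). It also shows that the effect on the mean has the opposite sign in a narrow ring.

We consider the Hamiltonian

$$
\mathcal H=-\sum_{\mathbf i,\mathbf j}t_{\mathbf{ij}}c^\dagger_{\mathbf i}c_{\mathbf j}+\frac12\sum_{\mathbf i,\mathbf j}V_{\mathbf{ij}}n_{\mathbf i}n_{\mathbf j}+\sum_{\mathbf i}w_{\mathbf i}n_{\mathbf i}\tag{1}
$$

on a torus with $\ell\ll L_y\le L_x$, at fixed particle number. The energies $w_{\mathbf i}$ are random, and $V_{\mathbf{ij}}$ is a short range or a Coulomb repulsion. A flux $\Phi$, in units of the flux quantum, twists the boundary condition along $x$. The current is $I=-(1/2\pi)\,\partial E/\partial\Phi$, and we study

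$$
I_1=\langle I\rangle_w=\sum_{m\ge1}I^{(m)}\sin4\pi m\Phi,\qquad \delta I^2=\langle I^2\rangle_w-I_1^2 .
$$

On the scale $\ell$ the system is taken to be a Fermi liquid, with quasiparticle density of states $\nu$, diffusion constant $D$ and Landau parameter $F>0$. For the Coulomb interaction $F=\infty$, since all relevant wavelengths exceed the screening length. We put

$$
\Delta=\frac1{\nu L_xL_y},\quad E_c=\frac D{L_x^2},\quad g=2\pi\nu D,\quad G=g\frac{L_y}{L_x}=\frac{2\pi E_c}{\Delta},\quad \gamma=\frac F{1+F},\quad s=\sqrt{1-\gamma}.
$$

Interacting and non-interacting rings are always compared at equal $\nu$ and $D$. The size-independent changes of these two constants, due to the effective mass and to the screening of individual impurities, are thus factored out.

Our starting point is the standard low energy theory of a diffusive Fermi liquid, Finkel'stein's sigma model [14,15]. With the interaction decoupled by a real field $u^a$ in each replica $a$, its action is

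$$
S=\frac{1+F^{-1}}{2T\Delta}\sum_{a,\mathbf q,\omega}|u^a_{\mathbf q\omega}|^2+\frac{\pi\nu}8\int d^2r\,\mathrm{Tr}\left[D(\nabla Q)^2-4(\epsilon+\hat u)Q\right].\tag{2}
$$

The matrix $Q$ has replica, Matsubara ($\epsilon$) and particle-hole indices, and obeys $Q^2=1$ and $Q=\tau_2Q^T\tau_2$. In particle-hole space $\hat u=\mathrm{diag}(u,u^T)$, with $u_{\epsilon\epsilon'}=u_{\epsilon-\epsilon'}$. The flux shifts the momentum of $Q^{ab}$ by $2\pi(\Phi_a-\Phi_b)/L_x$ in the diagonal particle-hole block (diffusons) and by $2\pi(\Phi_a+\Phi_b)/L_x$ in the off-diagonal one (cooperons). Fixing the particle number amounts to setting $F^{-1}=0$ for the component $\mathbf q=0$, $\omega=0$. The other $\mathbf q=0$ components are pure gauge and are omitted.

The block $Q_{12}$ is antisymmetric, so the local pair field $\sum_\epsilon(Q_{12})^{aa}_{\epsilon,\omega-\epsilon}$ vanishes identically. This is why (2) contains no Cooper amplitude.

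When energies are measured in units of $E_c$, the action is proportional to $G$. The loop expansion is therefore an expansion in $1/G$ *at arbitrary* $F$. We take $T\ll E_c$ and replace frequency sums by integrals at the end. Operators with more gradients, omitted from (2), give a mean current of order $E_c(\ell/L_x)^2$, so we require

$$
1\ll G\ll(L_x/\ell)^2 .\tag{3}
$$

We also neglect ballistic terms proportional to $e^{-L_x/2\ell}$. As in the non-interacting theory, the expansion fails within $G^{-1/2}$ of integer and half-integer flux. These windows do not affect a fixed harmonic as $G\to\infty$.

We first integrate over $Q$ at fixed $u$, expanding about the $u$-dependent saddle point in the spirit of Ref. [16]. Write it as $Q=e^{-X}\Lambda e^X$, where $\Lambda=\mathrm{sgn}\,\epsilon$ and $X$ anticommutes with $\Lambda$. To second order, the last term of (2) is $\frac{\pi\nu}2\int\mathrm{Tr}[-D(\nabla X)^2-2\epsilon\Lambda X^2-2\hat u\Lambda X]$. It is stationary at

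$$
X_{\epsilon\epsilon'}(\mathbf q)=\mathrm{sgn}(\epsilon)\,P(\mathbf q,|\epsilon-\epsilon'|)\,\hat u_{\epsilon\epsilon'}(\mathbf q)\quad(\epsilon\epsilon'<0),\qquad P(\mathbf q,\omega)=\frac1{Dq^2+\omega}.\tag{4}
$$

There are $\omega/2\pi T$ pairs $\epsilon>0>\epsilon'$ with difference $\omega$. Substituting (4) therefore replaces $1+F^{-1}$ by $F^{-1}+Dq^2P$, and

$$
\langle|u^a_{\mathbf q\omega}|^2\rangle=T\Delta\,v(\mathbf q,\omega),\qquad v=\gamma\,\frac{Dq^2+|\omega|}{Dq^2+s^2|\omega|},\qquad v(0,0)=1.\tag{5}
$$

The saddle point is diagonal in replica and particle-hole space, so its action is independent of the flux to all orders in $u$.

For the fluctuations we put $Q=e^{-X}\Lambda e^Be^X$, with $B=-B^\dagger$ anticommuting with $\Lambda$. Let $A=(\nabla e^X)e^{-X}$ and $M=e^X(\epsilon+\hat u)e^{-X}$. Denote by $\parallel$ and $\perp$ the parts that commute and anticommute with $\Lambda$. The quadratic action is

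$$
S_2=\frac{\pi\nu}8\int\mathrm{Tr}\left[-D(\nabla B-[A_\parallel,B])^2-2(M_\parallel\Lambda+DA_\perp^2)B^2+2DA_\perp BA_\perp B\right].\tag{6}
$$

Since $\langle uu\rangle$ is of order $1/G$, we need the logarithm of the determinant of (6) only to second order in $u$, averaged with (5). All other flux dependent terms of order $1/G$ contain no $u$ and belong to the non-interacting problem.

To this order $A_\perp=\nabla X$, and $A_\parallel=\frac12[X,\nabla X]$ averages to zero because it is odd in $\mathbf q$. The second order part of $M_\parallel$ is $[X,\hat u]+\frac12[X,[X,\epsilon]]$. Each mode with $\omega>|\epsilon|$ thus adds $(2P-\omega P^2)|u|^2$ to the diagonal of $M_\parallel\Lambda$, and $-Dq^2P^2|u|^2$ to that of $DA_\perp^2$. The sum is $P|u|^2$. Apart from the last term of (6), the kernel for $B^{ab}_{\epsilon_1,-\epsilon_2}$, with $\epsilon_1,\epsilon_2>0$, is therefore

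$$
\mathcal L=Dk^2+\epsilon_1+\epsilon_2+u^a-u^b+\sigma(\epsilon_1)+\sigma(\epsilon_2),\qquad \sigma(\epsilon)=T\Delta\sum_{\mathbf q,\ \omega>\epsilon}vP .\tag{7}
$$

Here $u^a$ acts on the first frequency and $u^b$ on the second, without changing their signs. The terms of $\mathrm{Tr}\ln\mathcal L$ linear in $u$ cancel between $(a,b)$ and $(b,a)$. For $a\ne b$ the two fields are independent, and the last term of (6) averages to zero. With $\Omega=\epsilon_1+\epsilon_2$, the second order term is then

$$
2\sum_{\mathbf k,\epsilon_1,\epsilon_2}P(\mathbf k,\Omega)\Big[\sigma(\epsilon_1)-T\Delta\sum_{\mathbf q,\ \omega>0}v\,P(\mathbf k+\mathbf q,\Omega+\omega)\Big].
$$

Take $n$ replicas at flux $\Phi$ and $n'$ at flux $\Phi'$. The covariance of the two energies is $T^2$ times the coefficient of $nn'$ in $\ln\langle Z^nZ'^{n'}\rangle_w$. Counting both orders of the replicas, it equals $C(\Phi-\Phi')+C(\Phi+\Phi')$, where

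$$
\begin{aligned}
C(\varphi)={}&-\frac1{2\pi^2}\int_0^\infty\!\Omega\,d\Omega\sum_{\mathbf k}\ln(Dk^2+\Omega)\\
&-\frac{\Delta}{2\pi^3}\sum_{\mathbf q\ne0}\int_0^\infty\! d\omega\,v\int_0^\infty\! d\Omega\sum_{\mathbf k}P(\mathbf k,\Omega)\big[\min(\Omega,\omega)P(\mathbf q,\omega)-\Omega P(\mathbf k+\mathbf q,\Omega+\omega)\big]
\end{aligned}\tag{8}
$$

and $k_x$ is shifted by $2\pi\varphi/L_x$. The correction of order $1/G$ that is independent of the interaction has been left out.

The mean energy comes from the terms proportional to $n$, that is, from the extra contributions to the cooperon determinant at $a=b$. There are two. The first is the cross term of $u^a$ and $u^b$ in $\mathrm{Tr}\ln\mathcal L$, in which the trace selects the static field. The second comes from the last term of (6). The block $B_{12}$ is symmetric, and the hole block of $X$ is minus the transpose of the particle block. Hence

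$$
\mathrm{Tr}\,A_\perp BA_\perp B=2\,\mathrm{tr}\,(\nabla X\,B_{12}\nabla X^TB_{12}^\dagger).
$$

Its diagonal part adds $-2T\Delta\sum_{\mathbf q}vDq^2P^2$, taken at $\omega=\epsilon_1+\epsilon_2$, to $\mathcal L$. Together these give

$$
\langle E\rangle_w=\frac\Delta{2\pi^2}\int_0^\infty\!\omega\,d\omega\sum_{\mathbf k,\mathbf q}P(\mathbf k,\omega)\Big[\tfrac12v(\mathbf q,0)P(\mathbf k+\mathbf q,\omega)-v(\mathbf q,\omega)Dq^2P^2(\mathbf q,\omega)\Big],\tag{9}
$$

up to a constant, with $k_x$ shifted by $4\pi\Phi/L_x$. No interaction term of this order involves three replicas. The leading third cumulant of the current [17] is therefore unchanged by the interaction.

Before using (8) and (9) we compare them with known results. The first term of (9) is the Hartree energy of the mesoscopic density fluctuations [5,12]. The second is the exchange energy of Ref. [13], with the correct weak localization correction

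$$
\delta D/D=-(\Delta/\pi)K_\Phi(\omega),\qquad K_\Phi(\omega)=\sum_{\mathbf k}P(\mathbf k,\omega).
$$

Equation (8) allows a stronger test. Write each $P$ that contains $\mathbf k$ as a time integral, and apply Poisson summation over the winding vectors $\mathbf L=(mL_x,pL_y)$. This gives

$$
C=\frac{L_xL_y}{2\pi^2}\sum_{\mathbf L}e^{2\pi im\varphi}\int_0^\infty\frac{dt}{t^3}\,\frac{e^{-\mathbf L^2/4Dt}}{4\pi Dt}\,(1-\Xi),\tag{10}
$$

$$
\Xi=\frac{\Delta t}\pi\sum_{\mathbf q\neq0}\int_0^\infty\! d\omega\,v\Big\{(1-e^{-\omega t})P(\mathbf q,\omega)-\int_0^t\!dt'\,e^{-\omega t'-Dq^2t'(1-t'/t)}\cos\frac{\mathbf q\cdot\mathbf L\,t'}t\Big\}.
$$

For $Dq^2t\gg1$ the last integral is dominated by its two end points. After angular averaging the braces become $-2e^{-\omega t}/Dq^2-(2Dq^2P^3/t)(1-\mathbf L^2/4Dt)$. The logarithmic part of $\Xi$ is then

$$
\Xi=-\frac{2y}{\pi g}\Big[\gamma+f(\gamma)\Big(1-\frac{\mathbf L^2}{4Dt}\Big)\Big],\qquad y=\ln\frac{L_y}\ell,\tag{11}
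$$

where

$$
f(\gamma)=(Dq^2)^2\int_0^\infty vP^3d\omega=1+\frac{1-\gamma}\gamma\ln(1-\gamma)=\sum_{j\ge1}\frac{\gamma^j}{j(j+1)} .
$$

This is exactly the change of the first line of (8) when, inside the logarithm, $D$ is multiplied by $1-2fy/\pi g$ and $\Omega$ by $z=1-\gamma y/\pi g$. We have thus recovered the Altshuler-Aronov correction [18] and Finkel'stein's frequency renormalization [14], each with its full dependence on $\gamma$.

We now turn to the mean current. From (5), $vDq^2P^2=P(\mathbf q,\omega)-s^2P(\mathbf q,s^2\omega)$. The excess $v(0,0)-\gamma=s^2$ multiplies $\sum_{\mathbf k}P^2=-\partial_\omega K_\Phi$, which we integrate by parts. Equation (9) becomes

$$
\langle E\rangle_w=\frac\Delta{2\pi^2}\int_0^\infty\! d\omega\Big\{\frac{s^2}2K_\Phi+\frac{\gamma\omega}2K_\Phi^2-\omega K_\Phi\big[K_0(\omega)-s^2K_0(s^2\omega)\big]\Big\}.\tag{12}
$$

In the Coulomb limit $s^2K_0(s^2\omega)\to1/\omega$.

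Each $K$ contains the same ultraviolet logarithm, that of the propagator at coincident points. In the flux dependent part of (12) its coefficient is $\gamma-(1-s^2)=0$. No finite ambiguity is left either, because it would be a multiple of $\int\omega K_\Phi\,d\omega$, which is the contribution of a local Cooper amplitude. Hence (12) is independent of the cutoff, and depends on the interaction only through $\gamma$.

In units $L_x=D=1$, and with $\alpha=2\pi L_x/L_y$, we have

$$
K_\Phi=\sum_j\kappa_je^{4\pi ij\Phi},\qquad\kappa_j=\sum_{p=-\infty}^{\infty}\frac{e^{-|j|x_p}}{2x_p},\qquad x_p=\sqrt{\omega+\alpha^2p^2}.
$$

Let $e_m(\gamma)$ be the coefficient of $e^{4\pi im\Phi}$ in the integral in (12). Then $I^{(m)}=2m\Delta e_m/\pi^2$. Since $\int\kappa_md\omega=\coth(m\alpha/2)/m$,

$$
I^{(m)}=R_m(\gamma)\,I^{(m)}_0,\qquad I_0^{(m)}=\frac\Delta{\pi^2}\coth\frac{m\alpha}2,\qquad R_m=\frac{e_m(\gamma)}{e_m(0)}.\tag{13}
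$$

Here $I_0^{(m)}$ is the non-interacting canonical current [5].

In a long ring, $L_x\gg L_y$, only $p=0$ survives. With $x=\sqrt\omega$ we have $\sum_j\kappa_j\kappa_{m-j}=e^{-mx}(m+\coth x)/4x^2$ and $K_0=\coth(x/2)/2x$. In terms of $\chi(x)=x\coth x-1$ this yields

$$
R_m=1+m\int_0^\infty e^{-mx}\rho\,dx,\qquad\rho=\frac\gamma2\chi(x)-2\chi\Big(\frac x2\Big)+2\chi\Big(\frac{sx}2\Big).\tag{14}
$$

The function $\chi''=2(\chi/x^2)(x/\sinh x)^2$ is positive and decreasing, because $\chi/x^2=\sum_{j\ge1}2/(x^2+\pi^2j^2)$. So $\chi'$ is concave, and $\chi'(0)=0$. It follows that

$$
\partial_\gamma\rho=\tfrac12\chi(x)-\frac x{2s}\chi'(sx/2)\le\tfrac12\big[\chi(x)-x\chi'(x/2)\big]<0 .
$$

Thus $R_m$ decreases with $\gamma$. At $\gamma=1$ we also have $\partial_x\rho=\frac12\chi'(x)-\chi'(x/2)<0$, so $R_m(1)$ increases with $m$. Finally, $\int_0^\infty e^{-x}\chi(x)dx=\pi^2/4-2$ and $2\int_0^\infty e^{-x}\chi(x/2)dx=\pi^2/3-3$. For a long ring we conclude that

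$$
1>R_m(\gamma)\ge R_1(1)=3-\frac{5\pi^2}{24}=0.9438\ldots\tag{15}
$$

As long as the logarithms (11) are negligible, repulsion *reduces* the mean current of a long ring. The reduction of each harmonic is below 6% however strong the interaction.

We shall also need a lower bound for all $L_y\le L_x$, including the square tori of Ref. [9]. Every term of the momentum sum $s^2\omega[K_0(s^2\omega)-K_0(\omega)]$ is non-negative, and the zero mode equals $\gamma$. Keeping only that mode in (12) gives $e_m(\gamma)\ge(1-\gamma)e_m(0)+\gamma e_m(1)$, where

$$
e_m(1)=\int_0^\infty\! d\omega\Big[\kappa_m+\frac\omega2\sum_{j\ne0,m}\kappa_j\kappa_{m-j}-2\omega\kappa_m\sum_{j\ge1}\kappa_j\Big].
$$

Split $\kappa_j=\bar\kappa_j+\kappa_j'$ into its $p=0$ and $p\ne0$ parts. The $\kappa'$ can only increase the middle term. Since $2\omega\sum_{j\ge1}\bar\kappa_j=x/(e^x-1)\le1$, the term $-2\omega\kappa_m'\sum\bar\kappa_j$ is outweighed by $\kappa_m'$. There remains $-2\omega\kappa_m\sum\kappa_j'$. For $\alpha\ge2\pi$,

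$$
\sum_{j\ge1}\kappa'_j\le\sum_{p\ge1}\frac1{\alpha p(e^{\alpha p}-1)}<3\times10^{-4},\qquad\int_0^\infty\!\omega\kappa_md\omega=\frac2{m^3}\sum_p(1+m\alpha|p|)e^{-m\alpha|p|}<\frac{2.1}{m^3}.
$$

Therefore $R_m(1)>(0.9438-0.0026)\tanh\pi>0.93$. For every $m$ and every $L_y\le L_x$,

$$
R_m(\gamma)\ge1-0.07\gamma\ge0.93^{\,\gamma}.\tag{16}
$$

Let us next consider the width. If $C_m$ is the coefficient of $e^{2\pi im\varphi}$ in $C$, then $\delta I^2=4\sum_{m\ge1}m^2C_m\sin^22\pi m\Phi$. For any shape, the first line of (8) gives $\delta I$ equal to $E_c$ times a function of $\Phi$ and $\alpha$. For a long ring it gives $C_m=6E_c^2/\pi^2m^5$, the known result [4,8].

In a long ring the modes with $q_y\ne0$ renormalize the parameters as in (11), and otherwise contribute at order $1/g\ll1/G$. In the second line of (8) we may then keep only $q=2\pi j\neq0$ along the ring. The $m$th harmonic of the sum over $k$ is a Fourier integral, with poles at $k=i\sqrt\Omega$ and $k=-q+i\sqrt{\Omega+\omega}$. In each residue we call the square root $x$ and use it as the integration variable. The result is

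$$
\delta I^2(\gamma)-\delta I^2(0)=-\frac{24E_c^2}{\pi^2G}\sum_{m\ge1}b_m\frac{\sin^22\pi m\Phi}{m^3},\qquad b_m=\frac{m^5}6\sum_{q\ne0}\int_0^\infty e^{-mx}h\,dx,\tag{17}
$$

where $h=\int_0^\infty v\beta\,d\omega$ and

$$
\beta=\frac{\min(x^2,\omega)}{q^2+\omega}-\mathrm{Re}\left[\frac{x^2}{q^2+\omega+2iqx}+\frac{\max(x^2-\omega,0)}{q^2-\omega+2iqx}\right].\tag{18}
$$

The variance of the $m$th harmonic is thus reduced by the fraction $b_m/G$.

*Each $b_m$ is positive and increases with $\gamma$.* To prove this we first show that $\beta$ changes sign exactly once as $\omega$ grows, from negative to positive. By homogeneity set $x=1$, and write $\lambda=q^2$. For $\omega\ge1$, (18) is clearly positive. For $\omega<1$ it reduces to

$$
\beta=\frac{2\lambda\omega\,(NJ-8\lambda)}{(\lambda+\omega)N(N-4\lambda\omega)},\qquad N=(\lambda+\omega)^2+4\lambda,\qquad J=2+\frac{(1-\omega)(\omega-\lambda)}\omega .
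$$

If $\lambda\le\omega<1$, then $J\ge2$ and $N>4\lambda$, so $\beta>0$. For $\omega<\min(\lambda,1)$ both $N$ and $J$ increase, and $J$ runs from $-\infty$ to $2$. Hence there is a single zero $\omega_*$.

Next, with $\xi=x/|q|$, direct integration of (18) gives

$$
q^{-2}\int_0^\infty\beta\,d\omega=\tfrac12\ln(1+4\xi^2)-2\ln(1+\xi^2)+4\xi\arctan\xi-2\xi\arctan2\xi .\tag{19}
$$

This vanishes at $\xi=0$ and has derivative $4\arctan\xi-2\arctan2\xi>0$, so it is positive. Finally, $\partial_\gamma v=(q^2+\omega)^2/(q^2+s^2\omega)^2$ is positive and non-decreasing in $\omega$. Therefore $\partial_\gamma h\ge\partial_\gamma v(\omega_*)\int\beta\,d\omega>0$. Since $h=0$ at $\gamma=0$, the statement follows.

For the Coulomb interaction $v=1+\omega/q^2$, and the frequency integral gives $h=q^2H(\xi)$ with

$$
H=-2\xi^2+2\xi^3\arctan2\xi+2\,\mathrm{Re}\Big[(1+i\xi)^3\ln\frac{1+2i\xi}{(1+i\xi)^2}\Big].
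$$

One has $H\simeq3\xi^4$ at small $\xi$, and

$$
H''''=24\,\mathrm{Re}\Big[\frac2{1+2i\xi}+\frac2{(1+2i\xi)^3}-\frac1{1+i\xi}\Big].
$$

We integrate (17) by parts four times and introduce $Y(x)=\sum_{q\ne0}(q^2+x^2)^{-1}$. Then $\sum_{q\neq0}q^{-2}H''''=24\{2Y(2x)+[x^2Y(2x)]''-Y(x)\}$. By Binet's formula, the Laplace transform of $Y$ is

$$
\mu(m)=\ln\Gamma(m)-(m-\tfrac12)\ln m+m-\tfrac12\ln2\pi .
$$

Hence

$$
b_m=4m\Big[\mu\Big(\frac m2\Big)-\mu(m)+\frac{m^2}8\mu''\Big(\frac m2\Big)\Big],\qquad b_1=\frac{\pi^2}4+2\ln\pi-4\simeq0.757,\tag{20}
$$

and $b_m\to1$ for large $m$.

From now on we consider much larger numbers of channels, for which $y=\ln(L_y/\ell)$ is comparable to the conductance. The logarithms must then be summed. We write $g_0$ and $\gamma_0=F/(1+F)$ for the parameters on the scale $\ell$.

We use the known renormalization of the model (2) [14,15,19]. Eliminating the wavelengths between $\ell$ and $L_y$ gives an action of the same form, with conductance $g$, interaction parameter $\gamma$ and quasiparticle density of states $z\nu$. The compressibility is not renormalized. To lowest order in $1/g$ and for any $\gamma$, the equations for spinless fermions are

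$$
\frac{dg}{dy}=-\frac{1+2f(\gamma)}\pi,\qquad\frac{d\ln z}{dy}=-\frac\gamma{\pi g},\qquad z(1-\gamma)=1-\gamma_0,\tag{21}
$$

with $z=1$ at $y=0$. The coefficients are those found above in (11) and in the weak localization correction. No Cooper amplitude can be generated, since the pair field vanishes.

The renormalized theory has no large logarithms left. Our results therefore apply to it, with

$$
\Delta\to\frac\Delta z,\qquad E_c\to\frac{g}{g_0z}E_c,\qquad\gamma\to\gamma(y).\tag{22}
$$

The formulas below are asymptotically exact as $g_0\to\infty$ at fixed aspect ratio and fixed $y/g_0$, as long as $g/g_0$ stays positive. Since $f\le1$, this includes all $y/g_0<\pi/3$. Without interaction, $z=1$ and $g=g_0-y/\pi$, and the mean current is not renormalized.

For the Coulomb interaction $\gamma$ stays equal to 1, and (21) gives

$$
g=g_0-3y/\pi,\qquad z=(g/g_0)^{1/3}.\tag{23}
$$

For a short range repulsion, $d\ln g/d\gamma=(1+2f)/\gamma(1-\gamma)$, so that $g\propto\gamma(1-\gamma)^{-1-2/\gamma}$. Put $\zeta_0=\ln(1+F)$ and $\psi(\zeta)=\zeta/(1-e^{-\zeta})$. Then $z$ is determined by

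$$
y=\frac{\pi g_0}{\gamma_0}\int_0^{\ln(1/z)}d\zeta\,\exp\big[-\zeta+2\psi(\zeta_0-\zeta)-2\psi(\zeta_0)\big].\tag{24}
$$

Combining (13) and (22), we obtain our main result,

$$
\frac{I^{(m)}}{I_0^{(m)}}=\frac{R_m(\gamma)}z,\qquad\frac{\delta I}{\delta I_0}=\frac{g}{z\,(g_0-y/\pi)},\tag{25}
$$

where $I_0^{(m)}$ and $\delta I_0$ refer to the non-interacting ring of the same size. For the Coulomb interaction it reads

$$
\frac{I^{(m)}}{I^{(m)}_0}=\frac{R_m(1)}{(1-3\eta)^{1/3}},\qquad\frac{\delta I}{\delta I_0}=\frac{(1-3\eta)^{2/3}}{1-\eta},\qquad\eta=\frac{\ln(L_y/\ell)}{\pi g_0}.\tag{26}
$$

Three consequences follow.

First, any repulsion enhances the mean current when there are enough channels. By (21), $1/z$ increases with $L_y$. Because $\gamma$ and $g$ do not increase along the flow, $\ln(1/z)\ge\gamma(y)\,y/\pi g_0$. Together with (16) and $\pi\ln(1/0.93)<1/4$, this gives

$$
I^{(m)}>I_0^{(m)}\qquad\text{whenever}\qquad\ln(L_y/\ell)\ge g_0/4,\tag{27}
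$$

for every harmonic, every $F>0$ and every $L_y\le L_x$ in the metallic range.

Secondly, a long range repulsion is the most effective. The function $\psi=1+\zeta/2+\chi(\zeta/2)$ is convex, so the right-hand side of (24) decreases with $F$ at fixed $z$. At a given size, $1/z$ therefore increases with $F$ and is largest in the Coulomb limit. The difference is also qualitative. For a short range potential $1/z=(1-\gamma)(1+F)<1+F$, and $\gamma\to0$, $R_m\to1$ as $g/g_0\to0$. Thus, for $1\ll g\ll g_0$,

$$
\frac{I^{(m)}}{I_0^{(m)}}\simeq\begin{cases}1+F&\text{(short range)},\\[2pt] R_m(1)\,(g_0/g)^{1/3}&\text{(Coulomb)}.\end{cases}\tag{28}
$$

The first ratio saturates. The second can be made arbitrarily large within the metallic regime by taking $g_0$ large.

Thirdly, the distribution narrows. From (21) and (25),

$$
\frac d{dy}\ln\frac{\delta I}{\delta I_0}=-\frac{1+2f-\gamma}{\pi g}+\frac1{\pi g_0-y}<0,\tag{29}
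$$

because $2f>\gamma$ and $g\le g_0-y/\pi$. The width is smaller than without interaction, and the ratio falls steadily as channels are added.

These formulas describe rings much larger than the mean free path, and they are not a fit to the data of Refs. [9,11]. With the estimate of $\ell$ given in Ref. [9], the $6\times6$ and $8\times8$ clusters are two to three mean free paths long. Their mean current still has the sign of the clean system, so it contains ballistic terms that are exponentially small under our conditions.

In conclusion, within the sigma model description of the diffusive metal, we have determined the effect of a repulsion of arbitrary strength on the mean value and the width of the persistent current of spinless fermions. In a narrow ring the mean is reduced by a universal factor between $3-5\pi^2/24$ and 1, and the variance of each harmonic by the fraction $b_m/G$. With many channels the mean is enhanced and the width reduced, as proposed in Ref. [9]. The transverse dimension is essential because the logarithms come from two-dimensional diffusion. The mean current measures the quasiparticle level spacing $\Delta/z$, which repulsion increases. The width measures the quasiparticle diffusion constant, proportional to $g/z$, which repulsion decreases. The mean nevertheless remains smaller than the width by a factor of the order of the renormalized conductance. In the regime (3), a mean current of the order of the Thouless energy thus requires a Cooper channel [6], which spinless fermions do not have.

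---

[1] L. P. Lévy, G. Dolan, J. Dunsmuir and H. Bouchiat, Phys. Rev. Lett. **64**, 2074 (1990).

[2] V. Chandrasekhar et al., Phys. Rev. Lett. **67**, 3578 (1991); D. Mailly, C. Chapelier and A. Benoit, Phys. Rev. Lett. **70**, 2020 (1993).

[3] H. Bluhm et al., Phys. Rev. Lett. **102**, 136802 (2009); A. C. Bleszynski-Jayich et al., Science **326**, 272 (2009).

[4] H. F. Cheung, E. K. Riedel and Y. Gefen, Phys. Rev. Lett. **62**, 587 (1989); E. K. Riedel and F. von Oppen, Phys. Rev. B **47**, 15449 (1993).

[5] A. Schmid, Phys. Rev. Lett. **66**, 80 (1991); F. von Oppen and E. K. Riedel, *ibid.* **66**, 84 (1991); B. L. Altshuler, Y. Gefen and Y. Imry, *ibid.* **66**, 88 (1991).

[6] V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **65**, 381 (1990); H. Bary-Soroker, O. Entin-Wohlman and Y. Imry, Phys. Rev. Lett. **101**, 057001 (2008).

[7] R. A. Smith and V. Ambegaokar, Europhys. Lett. **20**, 161 (1992); H. J. Bussemaker and T. R. Kirkpatrick, Phys. Rev. B **56**, 4529 (1997).

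[8] M. Houzet, Phys. Rev. B **82**, 161417 (2010), arXiv:1011.0332.

[9] G. Bouzerar and D. Poilblanc, *Persistent currents in multichannel interacting systems*, arXiv:cond-mat/9412086.

[10] M. Ramin, B. Reulet and H. Bouchiat, arXiv:cond-mat/9412012; R. Berkovits and Y. Avishai, Europhys. Lett. **29**, 475 (1995).

[11] G. Bouzerar and D. Poilblanc, J. Phys. I France **7**, 877 (1997).

[12] N. Argaman and Y. Imry, Phys. Scr. **T49A**, 333 (1993).

[13] P. Kopietz and A. Völker, arXiv:cond-mat/9706237.

[14] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); *Electron Liquid in Disordered Conductors*, Soviet Scientific Reviews, Vol. 14 (Harwood, London, 1990).

[15] For a review see I. S. Burmistrov, arXiv:1901.10412.

[16] A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999).

[17] J. Danon and P. W. Brouwer, Phys. Rev. Lett. **105**, 136803 (2010).

[18] B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).

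[19] C. Castellani, C. Di Castro, P. A. Lee and M. Ma, Phys. Rev. B **30**, 527 (1984). For the quasiparticle interpretation of $z$ see C. Castellani, G. Kotliar and P. A. Lee, Phys. Rev. Lett. **59**, 323 (1987).
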